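# Rho-Bayes estimation with the optimal robustness constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given $n$ independent observations, a density model and a prior, we build a Bayes-like posterior which concentrates on a Hellinger ball around the true density. The radius is $\sqrt{2+\sqrt2}+\delta$ times the approximation error, for any chosen small $\delta>0$, plus a remainder governed by the local behaviour of the prior. No entropy condition is needed. The constant $\sqrt{2+\sqrt2}\approx1.848$ is optimal. It replaces the constant 15 in the theorem of Baraud and Birgé on the $\rho$-posterior, and it closes the gap left by Modak, Balakrishnan and Suresh for robust tests between two densities. For estimators that may leave the model, we show that the optimal constant is $\sqrt2$. In regular parametric models the posterior is asymptotically Gaussian, and a robust modification of it merges with the Bayes posterior.

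## 1. Introduction

The aim of this paper is to find how much a posterior distribution must lose when the model is wrong. Baraud and Birgé (2020), hereafter BB, replaced the log-likelihood ratios in Bayes' formula by
$$\Psi(\mathbf X,t,t')=\sum_{i=1}^n\psi\Big(\sqrt{t'/t}\,(X_i)\Big),\qquad \psi(x)=\frac{x-1}{x+1}.$$
Their main result (Theorem 1) states that, with probability at least $1-e^{-\xi}$, the resulting $\rho$-posterior gives mass at least $1-e^{-\xi'}$ to the Hellinger ball around the truth $\mathbf s$ with radius
$$\inf_{t\in\overline S}\big[15\,h(\mathbf s,t)+16\,\eta_n(t)\big]+0.62\,\varepsilon_n^{\overline S}(\mathbf s)+c_4\sqrt{\frac{\xi+\xi'+2.61}{n}}.\tag{1}$$
Here $\eta_n$ describes the prior and $\varepsilon_n^{\overline S}$ describes the size of the model $\overline S$. In the usual examples only the term $15\,h(\mathbf s,t)$ remains as $n$ grows. Its constant therefore determines what is guaranteed in the long run under misspecification.

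Part of this loss comes from $\Psi$ itself. On a space with three points, let
$$s=(1-p,\,0,\,p),\qquad t_0=(1,0,0),\qquad t_1=(x^2,\,1-x^2-\sigma,\,\sigma),$$
with $0<1-2p<x<1$ and $0<\sigma<1-x^2$. Put the uniform prior on $\{t_0,t_1\}$. The $\rho$-posterior odds in favour of $t_1$ are a positive power of $\exp\Psi(\mathbf X,t_0,t_1)$. Since $\mathbb E\,\Psi(\mathbf X,t_0,t_1)=n(2p+x-1)/(1+x)>0$, the $\rho$-posterior concentrates on $t_1$. However,
$$\frac{h^2(s,t_1)}{h^2(s,t_0)}=\frac{1-x\sqrt{1-p}-\sqrt{p\sigma}}{1-\sqrt{1-p}}$$
tends to 5 when $\sigma\to0$, then $x\to1-2p$, then $p\to0$. No analysis can thus bring the constant 15 below $\sqrt5\approx2.236$.

Later work has removed the term $\varepsilon_n^{\overline S}$. Baraud (2024) did so by replacing the supremum in the definition of the $\rho$-posterior by a Gibbs average, and Baraud and Romon (2026) extended this method to other frameworks. Khribch and Alquier (2026) used a soft maximum. Their Corollary 4 bounds the posterior mean of $h^2(s,\cdot)$ by $104\,h^2(s,\overline S)$ plus a remainder. In the example above, the Hellinger procedures of Baraud (2024) and of Khribch and Alquier still favour $t_1$ whenever $\Psi(\mathbf X,t_0,t_1)>0$. They are therefore subject to the same bound $\sqrt5$.

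For the total variation distance, the optimal constants are 3 within the model and 2 outside it (Bousquet, Kane and Moran, 2019). For the Hellinger distance, the best results we know concern models with two points. The test of Baraud (2011) achieves $1+\sqrt2\approx2.414$. Modak, Balakrishnan and Suresh (2025) proved the lower bound
$$\kappa=\sqrt{2+\sqrt2}\approx1.848.$$
They showed that it is attained when the two densities have disjoint supports and left the general case open. We prove that $\kappa$ is the right constant for all models and priors.

Our construction starts from an identity. If $q$ is a positive density and $\rho=1-h^2$, then
$$\int\sqrt{t/q}\,(s+q)\,d\mu=2\rho(s,t)+\int\sqrt{t/q}\,\big(\sqrt s-\sqrt q\big)^2d\mu .$$
The left-hand side can be estimated without bias. Baraud (2011) used this with $q$ equal to the midpoint of two candidates. We use the same reference for all candidates, and we truncate $\sqrt{t/q}$ at the level $(1+\sqrt2)/2$. The resulting comparison of candidates has constant $\kappa$, provided that $q$ nearly satisfies the first-order condition for maximizing the likelihood over the convex hull of the model. That hull may be very large, so we take for $q$ a random mixture of a fixed number of elements of the model.

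Several ingredients are borrowed. The existence of a suitable random mixture rests on the symmetry argument behind the stable lotteries of social choice theory (Cheng, Jiang, Munagala and Wang, 2020). We compute it by the method of Frank and Wolfe (1956). The localization of the prior comes from Catoni (2007) and Baraud (2024). A link between $\rho$-estimation and maximum likelihood on convex models appears in Baraud and Birgé (2018).

The method has the following properties.

— The leading constant can be taken arbitrarily close to $\kappa$, and no procedure with values in the model can go below $\kappa$.

— The radius involves no entropy term, and joint measurability is the only assumption on the model.

— The same construction yields a density estimator whose constant is arbitrarily close to $\sqrt2$, which is optimal among all estimators.

— A Bernstein–von Mises theorem holds under differentiability in quadratic mean.

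Section 2 contains the framework and the construction. Section 3 gives two simple consequences of the main results, which are stated in Section 4. Lower bounds are in Section 5 and the comparison with the Bayes posterior is in Section 6. The remaining sections contain the proofs.

## 2. Framework, notation and construction

### 2.1. The framework

Let $\mathscr L$ be the set of probability densities on a $\sigma$-finite measure space $(\mathscr X,\mathscr A,\mu)$. We observe $\mathbf X=(X_1,\dots,X_n)$, where the $X_i$ are independent with densities $s_i\in\mathscr L$. We write $\mathbf s=(s_1,\dots,s_n)$ and
$$h^2(t,u)=\frac12\int(\sqrt t-\sqrt u)^2d\mu,\qquad h^2(\mathbf s,t)=\frac1n\sum_{i=1}^nh^2(s_i,t).$$
The model is a set $\overline S\subset\mathscr L$ with a $\sigma$-algebra $\mathscr S$ and a prior $\pi$. The closed balls of $\overline S$ are denoted by $\mathscr B(\mathbf s,r)$ and $\mathscr B(t,r)$. We use the conventions $0/0=1$, $a/0=+\infty$ for $a>0$, and $\psi(+\infty)=1$. The following assumption is in force throughout.

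**Assumption 1.** *The map $(x,t)\mapsto t(x)$ is $\mathscr A\otimes\mathscr S$-measurable.*

We fix $\delta\in(0,1/4]$ and set
$$\alpha=\frac{1+\sqrt2}{2},\qquad k=\Big\lceil\frac{2600}{\delta}\Big\rceil,\qquad \beta=\frac{\delta}{6500},\qquad\gamma=\frac{\beta\delta}{32k}.\tag{2}$$
Note that $\kappa^2=1+2\alpha$.

### 2.2. The reference distribution

For $\mathbf v=(v_1,\dots,v_k)\in\overline S^k$, let $q_{\mathbf v}=k^{-1}\sum_jv_j$. For $q,u\in\mathscr L$, let
$$\phi(q,u)=\frac{(k+1)(u-q)}{u+kq},$$
with $\phi(q,u)=0$ where $u=q=0$. We measure the advantage of $u$ over $\mathbf v$ by
$$\Gamma(\mathbf v,u)=\alpha\sum_{i=1}^n\phi(q_{\mathbf v},u)(X_i)+\frac\delta k\sum_{j=1}^k\Psi(\mathbf X,v_j,u).$$
When an argument of $\Gamma$ is replaced by a probability, we mean that it is integrated with respect to that probability.

Starting from $\Pi_0=\pi^{\otimes k}$, define for $m\ge0$
$$\frac{dQ_m}{d\pi}(u)\propto\exp\Big[\frac\beta k\,\Gamma(\Pi_m,u)\Big],\qquad \Pi_{m+1}=\frac m{m+2}\,\Pi_m+\frac2{m+2}\,Q_m^{\otimes k}.$$
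The *reference distribution* is $\widehat\Pi=\Pi_{n^2}$.

### 2.3. The posterior distribution

For $q,t\in\mathscr L$, set $\tau(q,t)=\sqrt{t/q}\wedge\alpha$ and
$$\mathbf A(q,t)=\sum_{i=1}^n\tau(q,t)(X_i)+n\int\tau(q,t)\,q\,d\mu .$$

**Definition 1.** The posterior $\pi_{\mathbf X}$ and the density estimator $\widehat s$ are given by
$$\frac{d\pi_{\mathbf X}}{d\pi}(t)\propto\exp\Big[\beta\int\mathbf A(q_{\mathbf v},t)\,d\widehat\Pi(\mathbf v)\Big],\qquad\widehat s=\int q_{\mathbf v}\,d\widehat\Pi(\mathbf v).$$

All exponents above are bounded, and they are jointly measurable by Fubini's theorem. The construction depends only on the data, the prior and $\delta$.

## 3. Two illustrations

We begin with countable models, which include nets of larger models.

**Proposition 1.** *Let $\overline S$ be countable and $\pi(\{t\})=e^{-L(t)}$. For all $\mathbf s$ and $\xi,\xi'>0$, with probability at least $1-e^{-\xi}$, the posterior gives mass at least $1-e^{-\xi'}$ to the ball around $\mathbf s$ with radius*
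$$\inf_{t\in\overline S}\Big[(\kappa+\delta)\,h(\mathbf s,t)+\sqrt{\frac{kL(t)+1+\xi+\xi'}{\beta n}}\Big].$$

For the uniform prior on $M\geq 2$ densities and fixed $\xi,\xi'$, the remainder is of order $\delta^{-1}\sqrt{(\log M)/n}$. The next result concerns $M=2$.

**Proposition 2.** *For every $c>2+\sqrt2$ there exist $C,C'>0$ with the following property. For all $t_0,t_1\in\mathscr L$ and all $n$, there is a randomized test, based on an $n$-sample with density $s$, between*
$$c\,h^2(s,t_0)\le h^2(s,t_1)\qquad\text{and}\qquad c\,h^2(s,t_1)\le h^2(s,t_0),$$
*whose error probabilities are at most $C\exp[-C'nh^2(t_0,t_1)]$.*

Modak, Balakrishnan and Suresh (2025) call the infimum of the admissible values of $c$ the optimal slack factor, and they place it in $[2+\sqrt2,\,3+2\sqrt2]$. By Proposition 2 it equals $2+\sqrt2$.

## 4. Main results

### 4.1. Two measures of complexity

The quantity $\eta_n$ is that of BB, with our value of $\gamma$:
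$$\eta_n(t)=\sup\big\{\eta\in(0,1]:\ \pi(\mathscr B(t,2\eta))>e^{\gamma n\eta^2}\pi(\mathscr B(t,\eta))\big\},\qquad\sup\varnothing=0.$$
We obtain sharper statements in terms of
$$D_n(\mathbf s,r)=\max\Big\{0,\ \log\frac{\int\exp\big[-4\gamma n\big(h^2(\mathbf s,u)+r^2\big)\big]d\pi(u)}{\pi(\mathscr B(\mathbf s,r))}\Big\},\qquad r\ge0,$$
which is infinite when the denominator vanishes. Clearly
$$D_n(\mathbf s,r)\le-\log\pi(\mathscr B(\mathbf s,r)).\tag{3}$$

**Proposition 3.** *If $t\in\overline S$ and $\eta>\eta_n(t)$, then $D_n(\mathbf s,h(\mathbf s,t)+\eta)\le\log3$.*

### 4.2. The main theorem

**Theorem 1.** *For every $\mathbf s\in\mathscr L^n$ and every $r\ge0$,*
$$\mathbb E\int e^{\beta nh^2(\mathbf s,t)}d\pi_{\mathbf X}(t)\le\exp\big[(\kappa^2+3\delta)\beta nr^2+kD_n(\mathbf s,r)+1\big].\tag{4}$$
*Consequently, for every $\xi>0$ there is an event of probability at least $1-e^{-\xi}$ on which, for all $\xi'>0$,*
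$$\pi_{\mathbf X}\big(\mathscr B(\mathbf s,\overline r_n)\big)\ge1-e^{-\xi'},$$
*where*
$$\overline r_n=\Big(\sqrt{2+\sqrt2}+\delta\Big)\inf_{t\in\overline S}\big[h(\mathbf s,t)+\eta_n(t)\big]+\sqrt{\frac{2k+\xi+\xi'}{\beta n}}.\tag{5}$$

Let us compare (5) with (1) for the same function $\eta_n$. This corresponds to the inverse temperature $8\gamma$ in BB, for which $c_4^2\ge12.25/(8\gamma)$. Since $k/\beta\le1/(128\gamma)$, the radius (5) is smaller than (1) term by term, and $\varepsilon_n^{\overline S}$ has disappeared.

The bounds on $\eta_n$ in Section 6 of BB apply directly. For instance, their Proposition 10 gives $\eta_n\le C\sqrt{d/n}$ for suitable $d$-dimensional models, with no logarithmic factor. For a hierarchical prior $\pi=\sum_me^{-L_m}\pi_m$, inequality (3) gives
$$D_n(\mathbf s,h(\mathbf s,t)+x)\le L_m-\log\pi_m(\mathscr B(t,x))\quad\text{for all }m,\ t,\ x.$$
Model selection therefore has the same leading constant and needs no additional penalty.

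The theorem has limitations. The numerical constants in (2) are crude, and the remainder grows as $\delta\to0$. We do not know whether $\delta=0$ can be reached with a remainder of the same order in $n$. Our $\gamma$ is small, whereas BB allow any $\gamma>0$ at the cost of the term $\varepsilon_n^{\overline S}$. Finally, we make no claim of computational efficiency.

### 4.3. Estimation outside the model

**Theorem 2.** *For every $\mathbf s\in\mathscr L^n$ and every $r\ge0$,*
$$\mathbb E\,e^{\beta nh^2(\mathbf s,\widehat s)}\le\exp\big[(2+2\delta)\beta nr^2+kD_n(\mathbf s,r)+1\big].\tag{6}$$
*Consequently, for every $\xi>0$, with probability at least $1-e^{-\xi}$,*
$$h(\mathbf s,\widehat s)\le(\sqrt2+\delta)\inf_{t\in\overline S}\big[h(\mathbf s,t)+\eta_n(t)\big]+\sqrt{\frac{2k+\xi}{\beta n}}.$$

## 5. Optimality of the constants

Let $\mathscr X=[0,2)$ with Lebesgue measure, let $M\ge2$ and $p\in(0,1]$, and set $A_j=[(j-1)/M,\,j/M)$. Consider the model $\overline S=\{t_1,\dots,t_M\}$ with
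$$t_j=\frac{pM}{M-1}\mathbf 1_{[0,1)\setminus A_j}+(1-p)\mathbf 1_{[1,2)},$$
and let $b^2=p\,(1-\sqrt{1-1/M})$. In this section the data are i.i.d. with density $s$.

**Theorem 3.** *The following statements hold for every $n$.*

*(i) Let $M=2$ and $0<c<\kappa$. For every data-dependent probability $\widetilde\pi_{\mathbf X}$ on $\overline S$, there is $s$ with $h(s,\overline S)\le b$ and*
$$\mathbb E\,\widetilde\pi_{\mathbf X}(\{t:h(s,t)>cb\})\ge0.49.$$

*(ii) Let $c^2<\big(1-\frac1{2M}\big)\big(1+\sqrt{1-1/M}\big)$. For every estimator $\widetilde s$ with values in $\mathscr L$, there is $s$ with $h(s,\overline S)\le b$ and $\mathbb E\,h^2(s,\widetilde s)>c^2b^2$.*

The bound on $c^2$ in (ii) tends to 2 as $M\to\infty$. The model does not depend on $n$, and $b$ can be made arbitrarily small. Hence neither $\kappa$ in Theorem 1 nor $\sqrt2$ in Theorem 2 can be lowered, by any method, if the remainder is to tend to zero uniformly in $s$.

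Part (i) is, up to its formulation, the result of Modak, Balakrishnan and Suresh (2025), who adapted a construction of Bousquet, Kane and Moran (2019). We use the same device to prove both parts.

## 6. Relation to the Bayes posterior

In this section the data are i.i.d. and $\overline S=\{t_\theta,\ \theta\in\Theta\}$, where $\Theta\subset\mathbb R^d$ is open and the parametrization is one-to-one. We identify probabilities on $\overline S$ with Borel probabilities on $\Theta$.

**Assumption 2.** *The true density is $s=t_\vartheta$ for some $\vartheta\in\Theta$. The model is differentiable in quadratic mean at $\vartheta$, with score $\dot\ell$ and invertible Fisher information $I$. For all $a>0$, $\inf_{|\theta-\vartheta|>a}h(s,t_\theta)>0$. The prior does not depend on $n$ and has a Lebesgue density which is continuous and positive at $\vartheta$.*

Set $\mathbf Z_n=n^{-1/2}\sum_i\dot\ell(X_i)$ and $\widehat\theta_n=\vartheta+n^{-1/2}I^{-1}\mathbf Z_n$.

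**Theorem 4.** *Under Assumption 2,*
$$\big\|\pi_{\mathbf X}-\mathcal N\big(\widehat\theta_n,(2/\beta)(nI)^{-1}\big)\big\|_{TV}\longrightarrow0\quad\text{in probability.}$$

The centring is efficient, and the variance is inflated by a known factor. The inflation can be removed without losing robustness. Let $\pi^L_{\mathbf X}$ be the Bayes posterior, taken equal to $\pi$ when it is undefined. With $\Lambda=(2/\beta)^{d/2}$, define
$$m_{\mathbf X}=\pi^L_{\mathbf X}\wedge(\Lambda\pi_{\mathbf X}),\qquad\overline\pi_{\mathbf X}=m_{\mathbf X}+\big(1-m_{\mathbf X}(\overline S)\big)\pi_{\mathbf X},$$
where $\wedge$ denotes the minimum of two measures.

**Corollary 1.** *For arbitrary $\mathbf s\in\mathscr L^n$, the second assertion of Theorem 1 holds for $\overline\pi_{\mathbf X}$ after adding $\log(1+\Lambda)$ to $2k$ in (5). If Assumption 2 holds and $\|\pi^L_{\mathbf X}-\mathcal N(\widehat\theta_n,(nI)^{-1})\|_{TV}\to0$ in probability, then $\|\overline\pi_{\mathbf X}-\pi^L_{\mathbf X}\|_{TV}\to0$ in probability.*

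*Proof.* The first claim follows from $\overline\pi_{\mathbf X}\le(1+\Lambda)\pi_{\mathbf X}$. For the second, let $G=\mathcal N(\widehat\theta_n,(nI)^{-1})$ and let $G'$ be the Gaussian distribution in Theorem 4. Since $G\le\Lambda G'$,
$$\|\overline\pi_{\mathbf X}-\pi^L_{\mathbf X}\|_{TV}\le1-m_{\mathbf X}(\overline S)=\sup_A\big[\pi^L_{\mathbf X}(A)-\Lambda\pi_{\mathbf X}(A)\big]\le\|\pi^L_{\mathbf X}-G\|_{TV}+\Lambda\|\pi_{\mathbf X}-G'\|_{TV}.\qquad\square$$

The hypothesis on $\pi^L_{\mathbf X}$ is the classical Bernstein–von Mises theorem (van der Vaart, 1998, Theorem 10.1). Theorem 2 of BB gives a rate for the analogous convergence of the $\rho$-posterior. It assumes that the roots of the likelihood ratios are uniformly Lipschitz in $\theta$. We make no such assumption and obtain no rate.

## 7. Proofs of Theorems 1 and 2

We write $H(t)=h^2(\mathbf s,t)$ and $\overline H(\mathbf v)=k^{-1}\sum_jH(v_j)$. By convexity, $H(q_{\mathbf v})\le\overline H(\mathbf v)$.

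We use two published facts. The first is Proposition 3 of Baraud and Birgé (2018): for all $s,u,v\in\mathscr L$,
$$\int\psi\big(\sqrt{v/u}\big)\,s\,d\mu\le4h^2(s,u)-\tfrac38h^2(s,v).\tag{7}$$
The second is the Donsker–Varadhan inequality. If $K$ denotes the Kullback–Leibler divergence, then for all probabilities $P,P'$ and bounded $f$,
$$\int f\,dP\le K(P,P')+\log\int e^f\,dP'.\tag{8}$$

### 7.1. Inequalities for fixed densities

The following lemma is the source of the two optimal constants.

**Lemma 1.** *Let $s,q,t,u\in\mathscr L$ and $g=\min(u/q,\,8)-1$. Then*
$$\int[\tau(q,t)-\tau(q,u)](s+q)\,d\mu\le2\kappa^2h^2(s,u)-2h^2(s,t)+\alpha\int gs\,d\mu,\tag{9}$$
$$2h^2(s,q)\le4h^2(s,u)+\int gs\,d\mu.\tag{10}$$

*Proof.* Let $w,y,a,b$ be the square roots of $s,q,u,t$ at a given point. We claim that
$$(w-y)^2+\frac2\alpha\,w\,(a-\alpha y)_+\le N:=2(w-a)^2+w^2g+y^2-a^2.\tag{11}$$
Note that $2+1/\alpha=2\sqrt2$. There are three cases.

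- If $y>0$ and $a^2\le8y^2$, we may assume $y=1$ by homogeneity. Then $N=(1+a^2)(w-1)^2+2w(a-1)^2$. The claim follows from $(a-1)^2-(a-\alpha)/\alpha=(a-\sqrt2)^2\ge0$.
- If $a^2>8y^2$, then $g=7$ and $a>\alpha y$. The difference between the two sides of (11) is $(2\sqrt2\,w-a)^2+4wy\ge0$.
- If $a=y=0$, then $g=0$ and (11) reads $w^2\le2w^2$.

Since $\int N\,d\mu=4h^2(s,u)+\int gs\,d\mu$, inequality (10) follows.

Next, $y\,\tau(q,t)=b\wedge\alpha y$, so that
$$\tau(q,t)(w^2+y^2)=\tau(q,t)(w-y)^2+2w(b\wedge\alpha y)\le\alpha(w-y)^2+2wb.$$
The same identity for $u$ gives
$$\tau(q,u)(w^2+y^2)\ge2wa-2w(a-\alpha y)_+.$$
By (11), the integrand on the left of (9) is at most $2w(b-a)+\alpha N$. Integrating and using $2+4\alpha=2\kappa^2$ gives (9). $\square$

**Lemma 2.** *With the same notation,*
$$|\tau(q,t)-\tau(q,u)|\le\alpha\,\frac{|\sqrt t-\sqrt u|}{\sqrt{t\vee u}}\quad\text{where }t\ne u,\tag{12}$$
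*and*
$$\int[\tau(q,t)-\tau(q,u)]^2s\,d\mu\le6\,[h^2(s,t)+h^2(s,u)],$$
$$\int g^2s\,d\mu\le264\,[h^2(s,q)+h^2(s,u)],$$
$$\int\psi^2\big(\sqrt{u/t}\big)s\,d\mu\le2\,[h^2(s,t)+h^2(s,u)].$$

*Proof.* If $b>a$, then $(a/b)\,\tau(q,t)\le\tau(q,u)\le\tau(q,t)$, including when $y=0$. This and symmetry prove (12).

The identity $w(a-b)=a(w-b)-b(w-a)$ and the Cauchy–Schwarz inequality give
$$w^2(a-b)^2\le(a^2+b^2)\big[(w-a)^2+(w-b)^2\big].$$
Therefore, if $f$ vanishes where $a=b$ and $f^2\le C(a-b)^2/(a^2+b^2)$ elsewhere, then $\int f^2s\,d\mu\le2C[h^2(s,t)+h^2(s,u)]$. By (12) this applies to $\tau(q,t)-\tau(q,u)$ with $C=2\alpha^2<3$. It applies to $\psi(\sqrt{u/t})$ with $C=1$.

It also applies to $g$, with $q$ in place of $t$ and $C=132$. This is clear when $y=0$. When $y=1$, the function $g^2(1+a^2)/(a-1)^2$ equals $(1+a)^2(1+a^2)$ for $a\le\sqrt8$ and decreases for $a\ge\sqrt8$. Its maximum is $9(1+\sqrt8)^2<132$. $\square$

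### 7.2. Laplace transforms

Set
$$Y(\mathbf v,u,t)=\mathbf A(q_{\mathbf v},t)-\mathbf A(q_{\mathbf v},u)-\Gamma(\mathbf v,u).$$

**Lemma 3.** *For $0<\lambda\le2\beta$ and all fixed $\mathbf v,u,t$,*
$$\frac1{\lambda n}\log\mathbb E\,e^{\lambda Y(\mathbf v,u,t)}\le\Big(2\kappa^2+\frac{35\delta}8\Big)H(u)-\Big(2-\frac\delta8\Big)H(t)-\frac\delta8\overline H(\mathbf v),\tag{13}$$
$$\frac1{\lambda n}\log\mathbb E\,e^{-\lambda\Gamma(\mathbf v,u)}\le\Big(4\alpha+\frac{17\delta}4\Big)H(u)-2\alpha H(q_{\mathbf v})-\frac\delta8\overline H(\mathbf v).\tag{14}$$

*Proof.* Write $q=q_{\mathbf v}$, $\overline H=\overline H(\mathbf v)$ and $\overline Pf=n^{-1}\sum_i\int fs_i\,d\mu$. We apply Lemmas 1 and 2 and inequality (7) to each $s_i$ and average over $i$. Since $e^x\le1+x+x^2$ for $x\le1$, every bounded $f$ with $\lambda f\le1$ satisfies
$$\frac1{\lambda n}\log\mathbb E\,e^{\lambda\sum_if(X_i)}\le\overline Pf+\lambda\overline Pf^2.\tag{15}$$

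Where $q>0$, $\phi(q,u)$ is the value at $x=u/q-1\ge g$ of the increasing function $x\mapsto(k+1)x/(x+k+1)$. Since $g\ge-1$,
$$\phi(q,u)\ge g-\frac{g^2}{g+k+1}\ge g-\frac{g^2}k.$$
The inequality between the extreme terms also holds where $q=0$. By the antisymmetry of $\Psi$, we get $-\Gamma(\mathbf v,u)\le\sum_i\zeta(X_i)$ with
$$\zeta=-\alpha\Big(g-\frac{g^2}k\Big)+\frac\delta k\sum_{j=1}^k\psi\big(\sqrt{v_j/u}\big).$$

By (7), Lemma 2 and $264\alpha/k\le\delta/8$,
$$\overline P\zeta\le-\alpha\overline Pg+\frac\delta8\big[H(u)+\overline H\big]+\delta\Big[4H(u)-\frac38\overline H\Big]=-\alpha\overline Pg+\frac{33\delta}8H(u)-\frac\delta4\overline H.\tag{16}$$
We have $|g-g^2/k|\le(1+1/k)|g|$ and $\alpha(1+1/k)\sqrt{264}+\delta\sqrt2<20$. Lemma 2 therefore gives
$$\overline P\zeta^2\le400\,[H(u)+\overline H].$$
For $f=\tau(q,t)-\tau(q,u)+\zeta$, Lemma 2 and the Cauchy–Schwarz inequality then give
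$$\overline Pf^2\le406\,[2H(u)+H(t)+\overline H].$$
Both $\zeta$ and $f$ are at most 3, and $406\lambda\le\delta/8$.

To obtain (14), apply (15) to $\zeta$, use (16), and bound $-\overline Pg$ by (10). To obtain (13), note that
$$Y\le\sum_if(X_i)+n\int[\tau(q,t)-\tau(q,u)]\,q\,d\mu.$$
Apply (15) to $f$ and add (9) and (16). The terms $\alpha\overline Pg$ cancel, and (13) follows. $\square$

### 7.3. A property of the reference distribution

For a probability $\Pi$ on $\overline S^k$, let
$$J(\Pi)=K(\Pi,\pi^{\otimes k})+k\log\int e^{\beta\Gamma(\Pi,u)/k}d\pi(u).$$

**Lemma 4.** *For every value of $\mathbf X$, $J(\widehat\Pi)\le1$.*

*Proof.* We first show that
$$\Gamma(Q^{\otimes k},Q)=0\quad\text{for every probability }Q\text{ on }\overline S.\tag{17}$$
The terms involving $\Psi$ integrate to zero by antisymmetry. At any point where $u+\sum_jv_j>0$,
$$\phi(q_{\mathbf v},u)=\frac{k+1}k\Big[\frac{(k+1)u}{u+\sum_jv_j}-1\Big].$$
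Hence the sum of $\phi$ over the $k+1$ cyclic permutations of $(v_1,\dots,v_k,u)$ vanishes at every point. Exchangeability gives (17).

Next, $|\Gamma|\le n[\alpha(k+1)+\delta]\le B:=1.3\,kn$. Let $\omega=2/(m+2)$, and let $Z_m$ be the normalizing constant of $Q_m$. Then
$$kK(Q_m,\pi)=\beta\Gamma(\Pi_m,Q_m)-k\log Z_m.$$
The convexity of $K$ gives
$$K(\Pi_{m+1},\pi^{\otimes k})\le(1-\omega)K(\Pi_m,\pi^{\otimes k})+\omega\beta\Gamma(\Pi_m,Q_m)-\omega k\log Z_m.$$
By Hoeffding's lemma under $Q_m$ and by (17),
$$\begin{aligned}k\log Z_{m+1}&=k\log Z_m+k\log\int\exp\Big[\frac{\omega\beta}k\big(\Gamma(Q_m^{\otimes k},u)-\Gamma(\Pi_m,u)\big)\Big]dQ_m(u)\\&\le k\log Z_m-\omega\beta\Gamma(\Pi_m,Q_m)+\frac{2\omega^2\beta^2B^2}k.\end{aligned}$$
We have $2\beta^2B^2/k\le n^2/4$. Adding the two bounds therefore yields
$$J(\Pi_{m+1})\le(1-\omega)J(\Pi_m)+\omega^2n^2/4.$$
Since $\omega=1$ for $m=0$, induction gives $J(\Pi_m)\le n^2/(m+2)$ for all $m\ge1$. Take $m=n^2$. $\square$

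### 7.4. Proof of Theorem 1

Fix $r$, and write $\mathscr B=\mathscr B(\mathbf s,r)$ and $D=D_n(\mathbf s,r)$. We may assume that $\pi(\mathscr B)>0$. Let $Q=\pi(\cdot\,|\,\mathscr B)$ and $Z=\int e^{-4\gamma nH}d\pi$. By the definition of $D$,
$$\log\frac Z{\pi(\mathscr B)}\le D+4\gamma nr^2.\tag{18}$$
Restrict the integral in $J(\widehat\Pi)$ to $\mathscr B$ and apply Jensen's inequality. Lemma 4 then gives
$$\beta\Gamma(\widehat\Pi,Q)\le1-K(\widehat\Pi,\pi^{\otimes k})-k\log\pi(\mathscr B).\tag{19}$$

Bound the normalizing constant of $\pi_{\mathbf X}$ from below in the same way. For every $t\in\overline S$, we obtain
$$\begin{aligned}\log\frac{d\pi_{\mathbf X}}{d\pi}(t)&\le\beta\iint Y(\mathbf v,u,t)\,d\widehat\Pi(\mathbf v)\,dQ(u)+\beta\Gamma(\widehat\Pi,Q)-\log\pi(\mathscr B)\\&\le1-(k+1)\log\pi(\mathscr B)+\log\iint e^{\beta Y(\mathbf v,u,t)}d\pi^{\otimes k}(\mathbf v)\,dQ(u).\end{aligned}$$
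The second line uses (19), and then (8) with $P=\widehat\Pi\otimes Q$ and $P'=\pi^{\otimes k}\otimes Q$. The last expression no longer involves $\widehat\Pi$, so we can apply (13) with $\lambda=\beta$.

Let $\beta'=(2-\delta/4)\beta$. We have $H\le r^2$ on $\mathscr B$ and $(\beta\delta/8)\overline H(\mathbf v)=4\gamma\sum_jH(v_j)$. Moreover $(2-\delta/8)\beta-\beta'\ge4\gamma$. Fubini's theorem gives
$$\mathbb E\int e^{\beta'nH}d\pi_{\mathbf X}\le e\,\Big(\frac Z{\pi(\mathscr B)}\Big)^{k+1}\exp\Big[\Big(2\kappa^2+\frac{35\delta}8\Big)\beta nr^2\Big].$$
By (18) and $4\gamma(k+1)\le\beta\delta/4$, the right-hand side is at most
$$\exp\Big[1+(k+1)D+\Big(2\kappa^2+\frac{37\delta}8\Big)\beta nr^2\Big].$$
Now apply Jensen's inequality with the exponent $\beta/\beta'\le16/31$. Since
$$2\kappa^2+37\delta/8\le(\kappa^2+3\delta)(2-\delta/4),$$
this proves (4).

Let $W=\int e^{\beta nH}d\pi_{\mathbf X}$. The event $\{W\le e^\xi\,\mathbb EW\}$ has probability at least $1-e^{-\xi}$. On this event, Markov's inequality gives, for all $\xi'>0$,
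$$\pi_{\mathbf X}\big(\beta nH>\log\mathbb EW+\xi+\xi'\big)\le e^{-\xi'}.$$
By (4) and Proposition 3, which is proved independently in Section 10,
$$\log\mathbb EW\le(\kappa^2+3\delta)\beta n\inf_{t\in\overline S}\big[h(\mathbf s,t)+\eta_n(t)\big]^2+k\log3+1.$$
We conclude by using $\kappa^2+3\delta\le(\kappa+\delta)^2$ and $k\log3+1\le2k$. $\square$

### 7.5. Proof of Theorem 2

We keep the notation of Section 7.4. Define the probability $\nu$ by $d\nu=Z^{-1}e^{-4\gamma nH}d\pi$, and set
$$\widehat K=K(\widehat\Pi,\nu^{\otimes k})=K(\widehat\Pi,\pi^{\otimes k})+4\gamma n\int\sum_jH(v_j)\,d\widehat\Pi(\mathbf v)+k\log Z.$$
Let
$$V(\mathbf v)=-\beta\Gamma(\mathbf v,Q)+2\alpha\beta nH(q_{\mathbf v})+4\gamma n\sum_jH(v_j)-\Big(4\alpha+\frac{17\delta}4\Big)\beta nr^2.$$
Jensen's inequality under $Q$ and (14) with $\lambda=2\beta$ give $\mathbb E\,e^{2V(\mathbf v)}\le1$ for every $\mathbf v$. By (8),
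$$\mathbb E\exp\Big[2\int V\,d\widehat\Pi-\widehat K\Big]\le\mathbb E\int e^{2V}d\nu^{\otimes k}\le1.$$
On the other hand, (19), (18) and the convexity of $H$ give
$$\int V\,d\widehat\Pi\ge\widehat K+2\alpha\beta nH(\widehat s)-kD-1-\Big(4\alpha+\frac{35\delta}8\Big)\beta nr^2.$$
Combining these two bounds, we get
$$\mathbb E\exp\big[\widehat K+4\alpha\beta nH(\widehat s)\big]\le\exp\Big[2kD+2+\Big(8\alpha+\frac{35\delta}4\Big)\beta nr^2\Big].\tag{20}$$
Discard $\widehat K\ge0$ and apply Jensen's inequality with the exponent $1/(4\alpha)$. Since $35/(16\alpha)<2$, this proves (6). The deviation bound follows from Markov's inequality and Proposition 3, as in Section 7.4. $\square$

## 8. Proof of Theorem 3

Divide each $A_j$ into $N$ equal intervals, called cells, and divide each cell into $N$ equal subcells. Choose $j$ uniformly in $\{1,\dots,M\}$. Then choose one subcell in each cell of $A_j$, uniformly and independently. Let $E$ be the union of the chosen subcells, and consider the random density
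$$s=p\,\mathbf 1_{[0,1)\setminus A_j}+pN\,\mathbf 1_E+(1-p)\mathbf 1_{[1,2)}.$$
Direct computation gives $h^2(s,t_j)=b^2$. When $M=2$, it also gives $h^2(s,t_{3-j})=p\,(1-1/\sqrt{2N})$.

We couple a sample from $s$ with a sample independent of $j$. Let $\mathbf U=(U_1,\dots,U_n)$ be i.i.d. with density $p\mathbf 1_{[0,1)}+(1-p)\mathbf 1_{[1,2)}$ and independent of $j$. In each cell of $A_j$ visited by $\mathbf U$, choose the subcell containing the first visiting point. In the other cells, choose the subcells uniformly and independently. Put $X_i=U_i$, unless $U_i$ falls in a cell of $A_j$ that was already visited. In that case, draw $X_i$ uniformly from the chosen subcell of that cell.

Given $j$ and the cells in which the $U_i$ fall, the chosen subcells are independent and uniform. Given these subcells as well, the points $X_i$ in $A_j$ are independent and uniform on their subcells. Thus $s$ has the distribution described above and, given $s$, $\mathbf X$ is an $n$-sample from $s$. Moreover $\mathbb P(\mathbf X\ne\mathbf U)\le n^2/N$. The expectations below are taken over $s$ as well, so each bound holds for at least one value of $s$.

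*(i)* Since $\mathbf U$ is independent of $j$,
$$\mathbb E\,\widetilde\pi_{\mathbf X}(\{t_{3-j}\})\ge\frac12-\frac{n^2}N.$$
As $N\to\infty$, $h^2(s,t_{3-j})/b^2$ tends to $(1-1/\sqrt2)^{-1}=\kappa^2$. It suffices to take $N$ large.

*(ii)* Let $f=\widetilde s(\mathbf U)$. We split $\int\sqrt{sf}$ into three parts.

- The visited cells of $A_j$ have $s$-mass at most $n/N$. By the Cauchy–Schwarz inequality they contribute at most $\sqrt{n/N}$.
- On the other cells of $A_j$, the conditional mean of $\sqrt s$ given $(\mathbf U,j)$ is at most $N^{-1/2}$. They contribute at most $N^{-1/2}$ in expectation.
- Averaged over $j$, the contribution of the complement of $A_j$ is
$$\Big(1-\frac1M\Big)\sqrt p\int_0^1\sqrt f+\sqrt{1-p}\int_1^2\sqrt f\le\sqrt{p\Big(1-\frac1M\Big)^2+1-p}\le1-\frac pM\Big(1-\frac1{2M}\Big).$$

Therefore
$$\liminf_{N\to\infty}\mathbb E\,h^2\big(s,\widetilde s(\mathbf X)\big)\ge\frac pM\Big(1-\frac1{2M}\Big)=\Big(1-\frac1{2M}\Big)\Big(1+\sqrt{1-1/M}\Big)b^2.\qquad\square$$

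## 9. Proof of Theorem 4

We use the local parameter $z=\sqrt n(\theta-\vartheta)$ and write $t_{n,z}=t_{\vartheta+z/\sqrt n}$. The constants $c$ and $C$ are positive and independent of $n$, which is assumed large.

### 9.1. Localization

Assumption 2 implies
$$c\,(|\theta-\vartheta|\wedge1)\le h(s,t_\theta)\le C|\theta-\vartheta|.$$
Hence $\pi(\mathscr B(s,n^{-1/2}))$ and, for each $a>0$, $\int e^{-anH}d\pi$ are of exact order $n^{-d/2}$. In particular, $D_n(s,n^{-1/2})$ is bounded. With $\nu$ and $\widehat K$ as in Section 7.5, we deduce three facts.

(a) By (4), $\mathbb E\int e^{\beta nH}d\pi_{\mathbf X}$ is bounded.

(b) By (20), $\widehat K$ is bounded in probability.

(c) The integral $\int e^{2\gamma nH}d\nu$ is bounded. In the parameter $z$, the distributions $\nu$ are tight and their densities are uniformly bounded on compact sets.

Fix $M>0$ and let $U$ be the uniform distribution on $\{|z|\le M\}$. Set
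$$T_n(\mathbf v,z)=\mathbf A(q_{\mathbf v},t_{n,z})-\mathbf A(q_{\mathbf v},s),\qquad R_n(\mathbf v,z)=T_n(\mathbf v,z)-\tfrac12z^\top\mathbf Z_n+\tfrac14z^\top Iz.$$

### 9.2. The expansion for a fixed reference

Write $w=\sqrt s$, $y=\sqrt{q_{\mathbf v}}$, $b=\sqrt{t_{n,z}}$ and $f=\tau(q_{\mathbf v},t_{n,z})-\tau(q_{\mathbf v},s)$. Let
$$F=f\,(w^2+y^2)-2w(b-w),$$
so that $\mathbb ET_n=n\int F\,d\mu-2nH(t_{n,z})$. We claim that
$$|F|\le30\,|b-w|\,\big(|b-w|+|w-y|\big).\tag{21}$$

If $y>0$ and $b\vee w\le\alpha y$, then
$$F=(b-w)(w-y)^2/y\tag{22}$$
and $|w-y|\le y$, which gives (21). If $b\vee w>\alpha y$, then (12) gives $|F|\le(2\alpha+2)(b\vee w)|b-w|$. In this case we also have
$$b\vee w\le\frac\alpha{\alpha-1}\big[(b\vee w)-y\big]\le6\,\big(|b-w|+|w-y|\big),$$
and (21) follows again. In the remaining case $b=w=y=0$, and $F=0$.

Now fix $z,z_1,\dots,z_k$ and take $v_j=t_{n,z_j}$. We show that $R_n\to0$ in probability. Put $\ell=z^\top\dot\ell/2$. Differentiability in quadratic mean gives $\sqrt n(b-w)\to\ell w$ in $L^2(\mu)$, and likewise for each $\sqrt{v_j}$. From any subsequence we can extract another along which these convergences hold almost everywhere and are dominated by some $\Phi\in L^2(\mu)$. Since $y$ lies between $\min_j\sqrt{v_j}$ and $\max_j\sqrt{v_j}$, we also have $\sqrt n|y-w|\le\Phi$.

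At almost every point where $w>0$, the truncation is eventually inactive. There (22) gives $nF\to0$, and $\sqrt n\,fw\to\ell w$. Where $w=0$, we have $\sqrt n\,b\to0$ almost everywhere, and (21) again gives $nF\to0$. By (21) and (12), $n|F|\le60\Phi^2$ and $\sqrt n|f|w\le\alpha\Phi$. Dominated convergence therefore yields
$$\mathbb ET_n\to-\tfrac14z^\top Iz,\qquad\int(\sqrt n f-\ell)^2s\,d\mu\to0.$$
The score is centred, so $T_n-\mathbb ET_n-\frac12z^\top\mathbf Z_n\to0$ in quadratic mean. Thus $R_n\to0$ in probability.

By (c) and dominated convergence, $R_n\to0$ in probability under $\mathbb P\otimes\nu^{\otimes k}\otimes U$ as well.

### 9.3. Averaging over the reference

Let $|z|\le M$, so that $nH(t_{n,z})\le C$. For every $\mathbf v$, the summands of $T_n$ are bounded by $\alpha$, and by (12) the sum of their variances is at most $2\alpha^2nH(t_{n,z})$. By (21),
$$|\mathbb ET_n|\le C\big(1+\sqrt{nH(q_{\mathbf v})}\big).$$
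Bennett's bound on the Laplace transform then gives, for every $a>0$,
$$\mathbb E\,e^{a|T_n|}\le C_a\exp\Big[aC\sqrt{nH(q_{\mathbf v})}\Big]\le C'_a\exp\Big[2\gamma n\sum_jH(v_j)\Big].$$
By (c), the right-hand side has a bounded integral under $\nu^{\otimes k}$. Since $a$ is arbitrary, for all $a$ and $M'$ the variables $e^{a|R_n|}\mathbf 1_{|\mathbf Z_n|\le M'}$ are uniformly integrable under $\mathbb P\otimes\nu^{\otimes k}\otimes U$. The sequence $\mathbf Z_n$ is tight, so Section 9.2 implies
$$W_n(a):=\iint e^{a|R_n|}d\nu^{\otimes k}\,dU\longrightarrow1\quad\text{in probability.}$$

Let $\overline R_n(z)=\int R_n(\mathbf v,z)\,d\widehat\Pi(\mathbf v)$. For $a\ge1$, Jensen's inequality and (8) give
$$1\le\int e^{|\overline R_n|}dU\le\big[e^{\widehat K}W_n(a)\big]^{1/a}.$$
By (b), and because $a$ can be taken arbitrarily large, $\int e^{|\overline R_n|}dU\to1$ in probability. In particular, $\int|e^{\beta\overline R_n}-1|\,dU\to0$ in probability.

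On $\{|z|\le M\}$, the density of $\pi_{\mathbf X}$ is proportional to the prior density at $\vartheta+z/\sqrt n$ multiplied by
$$\exp\Big[\frac\beta2\Big(z^\top\mathbf Z_n-\frac12z^\top Iz\Big)+\beta\overline R_n(z)\Big].$$
Consequently, after conditioning both on this ball, the total variation distance between $\pi_{\mathbf X}$ and $\mathcal N(I^{-1}\mathbf Z_n,(2/\beta)I^{-1})$ tends to zero in probability. By (a) and the tightness of $\mathbf Z_n$, the expected mass that either distribution puts outside the ball tends to zero as $n\to\infty$ and then $M\to\infty$. $\square$

## 10. Remaining proofs

### 10.1. Proof of Proposition 3

For every $x\ge\eta$ we have $\pi(\mathscr B(t,2x))\le e^{\gamma nx^2}\pi(\mathscr B(t,x))$. If $2^j\eta\le x<2^{j+1}\eta$ with $j\ge0$, iterating this inequality gives
$$\pi(\mathscr B(t,x))\le\exp\Big[\gamma n\eta^2\sum_{i=0}^j4^i\Big]\pi(\mathscr B(t,\eta))\le e^{4\gamma nx^2/3}\,\pi(\mathscr B(t,\eta)).$$
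The inequality between the extreme terms is obvious for $x<\eta$. Taking $x=1$ shows that $\pi(\mathscr B(t,\eta))>0$. Moreover,
$$\int e^{-2\gamma nh^2(t,u)}d\pi(u)=\int_0^\infty e^{-y}\,\pi\big(2\gamma nh^2(t,\cdot)\le y\big)\,dy\le3\,\pi(\mathscr B(t,\eta)).$$
Let $r=h(\mathbf s,t)+\eta$. The triangle inequality gives $\mathscr B(t,\eta)\subset\mathscr B(\mathbf s,r)$ and $h^2(\mathbf s,u)+r^2\ge h^2(t,u)/2$. The result follows. $\square$

### 10.2. Proof of Proposition 1

By (3), $D_n(\mathbf s,h(\mathbf s,t))\le L(t)$ for every $t$. Apply (4) with $r=h(\mathbf s,t)$, take the infimum over $t$, and use Markov's inequality twice as at the end of Section 7.4. $\square$

### 10.3. Proof of Proposition 2

Choose $\delta$ such that $\kappa^2+3\delta<c$. Put the uniform prior on $\{t_0,t_1\}$ and draw the decision from $\pi_{\mathbf X}$. Under the first hypothesis, (4) with $r=h(s,t_0)$ and (3) give
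$$\mathbb E\,\pi_{\mathbf X}(\{t_1\})\le e\,2^k\exp\Big[-\beta n\Big(1-\frac{\kappa^2+3\delta}c\Big)h^2(s,t_1)\Big].$$
Under this hypothesis, the triangle inequality also gives $h(s,t_1)\ge h(t_0,t_1)/2$. The second hypothesis is treated symmetrically. $\square$
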